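\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Bohr}{\operatorname{Bohr}}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Difference sets near density one half]{The threshold for separating Bohr recurrence from measurable recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The difference set of a dense set need not contain a Bohr set of bounded rank and fixed radius. The standard examples, due to K\v{r}\'{\i}\v{z} and Ruzsa, are built from Hamming balls and have density just below $\frac12$. We determine how close to $\frac12$ the density of any example can be.

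For every finite abelian group $G$ and every nonempty $A\subseteq G$ of density at least $\frac12-\eta$, we prove that $A-A$ contains a Bohr set of radius $\frac13$ and rank $O(1+\eta^2\log|G|)$. In particular, if $A\subseteq \F_2^n$ has density at least $\frac12-K/\sqrt n$, then $A+A$ contains a subspace of codimension $O(1+K^2)$. This answers a question recorded by Sanders and by Green. The threshold $\eta\asymp(\log|G|)^{-1/2}$ is sharp in $\F_2^n$ and in cyclic groups.

We also prove an inverse theorem in $\F_2^n$: at these densities, the complement of $A+A$ always lies in a linear preimage of a small Hamming ball.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sets of recurrence, Bohr sets, and Hamming balls}\label{sec:Background}

Let $G$ be a countable abelian group, finite or infinite. A \emph{$G$-system} $(X,\mu,T)$ is a measure preserving action $T$ of $G$ on a probability space $(X,\mu)$. A set $S\subseteq G$ fails to be a \emph{set of recurrence} when some $G$-system has a set $D$ of positive measure with $\mu(D\cap T^sD)=0$ for all $s\in S$. Equivalently, $S$ is disjoint from $A-A$ for some $A\subseteq G$ of positive upper Banach density $d^*(A)$. When $G$ is finite, the \emph{density} of $A$ is $|A|/|G|$.

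Group rotations supply the simplest obstructions to recurrence. Write $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to $0$ in $\mathbb T$.

\begin{definition}
Given homomorphisms $\xi_1,\dots,\xi_d:G\to\mathbb T$ and $\rho>0$, the set
\[
\Bohr(\xi_1,\dots,\xi_d;\rho):=\{x\in G:\|\xi_j(x)\|<\rho\text{ for all }j\le d\}
\]
is a \emph{Bohr set of rank $d$ and radius $\rho$}. Repetitions among the $\xi_j$ are allowed. A set meeting every Bohr set is a \emph{set of Bohr recurrence}.
\end{definition}

F{\o}lner \cite{Folner} proved that if $d^*(A)>0$, then $A-A$ contains a Bohr set apart from a set of density zero. K\v{r}\'{\i}\v{z} \cite{Kriz} proved that the exceptional set cannot be removed, so Bohr recurrence does not imply recurrence. His construction and the niveau sets of Ruzsa \cite{RuzsaAP} have the following finite model. For $y\in\F_2^n$, let $w(y)$ be the number of nonzero coordinates of $y$.

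\begin{observation}\label{obs:Hamming}
For integers $n\ge1$ and $r\ge0$, let
\[
H_{n,r}:=\{y\in\F_2^n:w(y)<(n-r)/2\}.
\]
Since $2^{-n}\binom nj\le n^{-1/2}$ for all $j$, the density of $H_{n,r}$ is at least $\frac12-\frac{r+1}{2\sqrt n}$. Every element of $H_{n,r}+H_{n,r}$ has weight less than $n-r$. On the other hand, an affine subspace of codimension $d$ projects onto some set of $n-d$ coordinates, so it has an element of weight at least $n-d$. Thus $H_{n,r}+H_{n,r}$ contains no affine subspace of codimension at most $r$.
\end{observation}

Hamming balls also underlie the separation of recurrence from strong recurrence by Forrest \cite{Forrest} and Griesmer \cite{GrPop,GrRigidity}. It is natural to ask whether these examples are efficient, and whether the Hamming balls in them are necessary.

If $A\subseteq\F_2^n$ has density greater than $\frac12$, then $A+A=\F_2^n$. Sanders \cite{Sanders} proved that $A+A$ still contains a hyperplane when the density is $\frac12-o(n^{-1/2})$. Observation \ref{obs:Hamming} shows that the codimension can be unbounded once the density is $\frac12-\omega(n^{-1/2})$. The following question about the remaining range appears in \cite{Sanders} and in the discussion of Problem 51 in Green's list \cite{GreenProblems}.

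\begin{question}\label{q:Green}
Fix $K>0$. If $A\subseteq\F_2^n$ has density at least $\frac12-K/\sqrt n>0$, must $A+A$ contain a subspace whose codimension is bounded in terms of $K$?
\end{question}

\subsection{Results}\label{sec:Results}

We answer Question \ref{q:Green} affirmatively, and do so in every finite abelian group. Logarithms are natural and implied constants are absolute. We make no effort to optimize numerical constants.

\begin{theorem}\label{thm:Main}
Let $G$ be a nontrivial finite abelian group and let $\eta>0$. If $A\subseteq G$ is nonempty and has density at least $\frac12-\eta$, then $A-A$ contains a Bohr set of radius $\frac13$ and rank $\lceil10^8\eta^2\log|G|\rceil$.
\end{theorem}

Theorem \ref{thm:Main} is proved in \S\ref{sec:MainProof}. In $\F_2^n$, a Bohr set of rank $d$ and radius $\frac13$ is a subspace of codimension at most $d$, so the next corollary is immediate.

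\begin{corollary}\label{cor:Green}
Let $K>0$. If $A\subseteq\F_2^n$ is nonempty and has density at least $\frac12-K/\sqrt n$, then $A+A$ contains a subspace of codimension at most $\lceil10^8K^2\rceil$.
\end{corollary}

The scale $(\log|G|)^{-1/2}$ is also the correct one in cyclic groups. We prove this in \S\ref{sec:Cyclic}.

\begin{theorem}\label{thm:Cyclic}
For all $d\in\mathbb N$ and $\rho>0$ there is a $K$ with the following property. For every $N\ge3$ there is a set $A\subseteq\mathbb Z/N\mathbb Z$ of density at least $\frac12-K/\sqrt{\log N}$ such that $A-A$ contains no translate of a Bohr set of rank $d$ and radius $\rho$.
\end{theorem}

Theorems \ref{thm:Main} and \ref{thm:Cyclic} and Observation \ref{obs:Hamming} together locate the density at which K\v{r}\'{\i}\v{z}'s phenomenon begins.

\begin{corollary}\label{cor:Threshold}
For each $i\in\mathbb N$, let $G_i$ be a finite group of order at least $3$ which is either cyclic or a vector space over $\F_2$, and let $0<\eta_i<\frac12$. The following are equivalent.
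\begin{enumerate}
\item[(i)] There are $d$ and $\rho>0$ such that for all $i$ and all $A\subseteq G_i$ of density at least $\frac12-\eta_i$, the set $A-A$ contains a Bohr set of rank $d$ and radius $\rho$.
\item[(ii)] $\sup_i\eta_i\sqrt{\log|G_i|}<\infty$.
\end{enumerate}
\end{corollary}

In $\F_2^n$ we can say more: near the threshold, the differences missed by an arbitrary set are all missed by a Hamming ball example.

\begin{theorem}\label{thm:Inverse}
Let $K\ge1$, let $1\le k\le n$ be integers, and let $A\subseteq\F_2^n$ have density at least $\frac12-K/\sqrt n$. Then there are a linear map $L:\F_2^n\to\F_2^k$ and a positive integer
\[
r=O\Bigl(K^2\,\frac{\log(2n)}{\log(2n/k)}\Bigr)
\]
such that $w(Ls)\ge k-r$ for every $s\notin A+A$.

Consequently, for some $b\in\F_2^k$ the set $A':=L^{-1}(H_{k,r}+b)$ has density at least $\frac12-\frac{r+1}{2\sqrt k}$ and satisfies $A'+A'\subseteq A+A$.
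\end{theorem}

With $k=n$, the set $A'$ has density at least $\frac12-O(K^2\log(2n)/\sqrt n)$. With $k\le\sqrt n$, the radius $r$ is $O(K^2)$, independently of $n$. Theorem \ref{thm:Inverse} is proved in \S\ref{sec:Inverse}.

Finally, \S\ref{sec:Integers} transfers Theorem \ref{thm:Main} to $\mathbb Z$.

\begin{corollary}\label{cor:Integers}
Let $0<\eta<\frac12$ and let $A\subseteq\mathbb Z$ have $d^*(A)\ge\frac12-\eta$. For every integer $N\ge2$ there is a Bohr set $B\subseteq\mathbb Z$ of radius $\frac13$ and rank $d=O(1+\eta^2\log N)$ such that $B\cap[-N,N]\subseteq A-A$. In particular, $\mathbb Z$ has a coloring with $3^d$ colors in which no two integers of the same color differ by an element of $[-N,N]\setminus(A-A)$.
\end{corollary}

\subsection{Nonrecurrence and Fourier transforms of measures}\label{sec:Measures}

Let $\widehat G$ be the group of characters of $G$, with values in the unit circle. The constructions in \cite{GrPop,GrRigidity} use a probability measure $\sigma$ on $\widehat G$, and consider those $g\in G$ for which $\chi\mapsto\chi(g)$ is close to a prescribed function in $L^1(\sigma)$. We go in the opposite direction. From a nonrecurrent set we produce such a measure, and then we replace the measure by a bounded number of characters.

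\begin{proposition}\label{prop:Spectral}
Let $G$ be a countable abelian group, let $(X,\mu,T)$ be a $G$-system, and let $\eta>0$. If $\mu(D)\ge\frac12-\eta$, there is a Borel probability measure $\sigma$ on $\widehat G$ such that
\begin{equation}\label{eqn:Spectral}
\int|\chi(s)+1|^2\,d\sigma(\chi)\le15000\,\eta^2
\end{equation}
for every $s\in G$ with $\mu(D\cap T^sD)=0$.
\end{proposition}

The spectral measure of $2\cdot1_D-1$ satisfies (\ref{eqn:Spectral}) with $8\eta$ on the right. The content of the proposition is the exponent $2$, which is best possible, as one sees from an arc in an irrational rotation.

\begin{proposition}\label{prop:Sampling}
Let $G$ be a nontrivial finite abelian group, $\sigma$ a probability measure on $\widehat G$, $q>0$, and $k\in\mathbb N$. There are $\chi_1,\dots,\chi_k$ in the support of $\sigma$ such that
\begin{equation}\label{eqn:Sampling}
\frac1k\sum_{j=1}^k|\chi_j(v)-1|^2\le4q+16\sqrt{\frac{q\log|G|}{k}}
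\end{equation}
for every $v\in G$ with $\int|\chi(v)-1|^2\,d\sigma(\chi)\le q$.
\end{proposition}

Bernstein's inequality and a union bound over $v$ give an estimate like (\ref{eqn:Sampling}) with an additional term of order $k^{-1}\log|G|$, which is useless when $k$ is bounded. The group structure lets us remove that term.

Propositions \ref{prop:Spectral} and \ref{prop:Sampling} are proved in \S\ref{sec:Spectral} and \S\ref{sec:Sampling}, respectively.

\subsection{Proof of Theorem \ref{thm:Main}}\label{sec:MainProof}

Write $e(t)=e^{2\pi it}$. Each character of $G$ has the form $e\circ\xi$ for a unique homomorphism $\xi:G\to\mathbb T$.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $N=|G|$, $k=\lceil10^8\eta^2\log N\rceil$, and $S=G\setminus(A-A)$. We must find $\xi_1,\dots,\xi_k$ such that each $s\in S$ has $\|\xi_j(s)\|\ge\frac13$ for some $j$.

First suppose $\eta\le\frac1{400}$, and put $q=15000\eta^2$. Apply Proposition \ref{prop:Spectral} to the action of $G$ on itself by translation, with $D=A$. We obtain $\sigma$ such that $\int|\chi(s)+1|^2\,d\sigma\le q$ for all $s\in S$. Associate to each $\chi\in\widehat G$ the character
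\[
\chi'(x,i):=(-1)^i\chi(x)\qquad\text{of }G':=G\times\mathbb Z/2\mathbb Z,
\]
so that $|\chi'(s,1)-1|=|\chi(s)+1|$. Apply Proposition \ref{prop:Sampling} in $G'$ to the image of $\sigma$ under $\chi\mapsto\chi'$. Since $\log|G'|\le2\log N$, we get $\chi_1,\dots,\chi_k\in\widehat G$ such that for all $s\in S$,
\[
\frac1k\sum_{j=1}^k|\chi_j(s)+1|^2\le60000\eta^2+2000\eta\sqrt{\frac{2\log N}{k}}\le\frac38+\frac{\sqrt2}{5}<1.
\]
So each $s\in S$ has $|\chi_j(s)+1|<1$ for some $j$. Writing $\chi_j=e\circ\xi_j$, this means $\|\xi_j(s)\|>\frac13$.

Now suppose $\eta>\frac1{400}$, so that $k\ge4\log N$. Choose the homomorphisms $\xi_1,\dots,\xi_k$ independently and uniformly. If $x\in G$ has order $m\ge2$, then $\xi_j(x)$ is uniform on $\{0,\frac1m,\dots,\frac{m-1}m\}$, and at least a quarter of these points lie in $[\frac13,\frac23]$. As $N(3/4)^k<1$, some choice makes $\Bohr(\xi_1,\dots,\xi_k;\frac13)=\{0\}\subseteq A-A$.
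\end{proof}

\begin{remark}\label{rem:Popular}
Theorem \ref{thm:Main} depends on the distinction between recurrence and strong recurrence: it fails for popular differences, even at a threshold tending to $0$. Let $m=2^l$ and $n=l+m$, and index the coordinates of $\F_2^m$ by $\F_2^l$. The set
\[
A=\{(y,x)\in\F_2^l\times\F_2^m:x_y=0\}
\]
has density $\frac12$, and $A\cap(A+(0,z))$ has density $(m-w(z))/(2m)$. Every subspace of codimension $r$ contains some $(0,z)$ with $w(z)\ge m-r$, and $n\le2m$. So the set of $s$ for which $A\cap(A+s)$ has density greater than $n^{-1/2}$ contains no subspace of codimension at most $\sqrt n$.
\end{remark}

\subsection{Relation to earlier work}

For an exposition of K\v{r}\'{\i}\v{z}'s example see \cite{GrKriz}, and for the present state of the qualitative theory of Bohr sets in sumsets see \cite{BGLL}. The quantitative study of two-fold sumsets goes back to Bourgain \cite{Bourgain}, Ruzsa \cite{RuzsaAP}, and Green \cite{GreenAP}. Observation \ref{obs:Hamming} is the version of Ruzsa's example given in \cite{GreenModels}, and Wolf \cite{Wolf} uses Hamming balls in a similar way for popular differences. Recent work on Bogolyubov's theorem \cite{Fei,HKL,PRS} gives bounds independent of $|G|$, but it either uses more than two summands or permits an exceptional set.

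The closest earlier work is \cite{Sanders}. Besides the hyperplane theorem quoted above, Sanders proves that density $\frac12-o(1)$ in $\F_2^n$ yields codimension $o(n)$. Both statements follow from Theorem \ref{thm:Main}. We know of no earlier result giving bounded codimension for every $K$ in Question \ref{q:Green}, and of no earlier analogue for cyclic groups.

Several ingredients of our proofs are borrowed. Proposition \ref{prop:Spectral} rests on Pl\"unnecke's inequality. It is akin to the Buser inequality for abelian Cayley graphs of Klartag, Kozma, Ralli, and Tetali \cite{KKRT}. Their inequality concerns edge expansion and, in our normalization, loses a factor depending on the number of generators. Our hypothesis controls vertex expansion, and no such factor appears. Lemma \ref{lem:Overlap} adapts a symmetrization familiar from Gaussian measures on lattices; cf.~Banaszczyk \cite{Banaszczyk}. Lemma \ref{lem:Counting} is a weighted form of a counting bound of Khanna, Putterman, and Sudan \cite{KPS}, whose proof extends Karger's contraction argument \cite{Karger} to linear codes. The sets in Theorem \ref{thm:Cyclic} are Ruzsa's niveau sets, with frequencies in geometric progression.

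\subsection{Outline of the article}

Section \ref{sec:Prelim} fixes notation and records two elementary inequalities. Section \ref{sec:Spectral} constructs the measure in Proposition \ref{prop:Spectral}, and Section \ref{sec:Sampling} proves Proposition \ref{prop:Sampling}. This completes the proof of Theorem \ref{thm:Main}.

Section \ref{sec:Inverse} proves the inverse theorem. Section \ref{sec:Cyclic} constructs the examples in cyclic groups, and Section \ref{sec:Integers} treats sets of integers.

\subsection{Question}

Our results determine the threshold, but not the exact growth of the codimension beyond it. Observation \ref{obs:Hamming} gives a lower bound linear in $K$, while Corollary \ref{cor:Green} is quadratic. Also, Theorem \ref{thm:Main} says nothing of interest unless $\eta$ is small.

\begin{question}
Can the codimension in Corollary \ref{cor:Green} be reduced to $O(1+K)$, for sets of density at least $\frac14$?
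\end{question}

\section{Harmonic analysis on discrete abelian groups}\label{sec:Prelim}

\subsection{Spectral measures}

Let $G$ be a countable abelian group, and let $d\chi$ denote Haar probability measure on $\widehat G$. For finitely supported $F:G\to\mathbb C$, write
\[
\|F\|_2^2=\sum_{x\in G}|F(x)|^2,\qquad\widehat F(\chi)=\sum_{x\in G}F(x)\overline{\chi(x)},
\]
and let $\tau_sF(x)=F(x+s)$. If $F\neq0$, Plancherel's theorem shows that $d\sigma_F:=\|F\|_2^{-2}|\widehat F|^2\,d\chi$ is a probability measure, and that
\begin{equation}\label{eqn:Plancherel}
\int|\chi(s)+1|^2\,d\sigma_F(\chi)=\frac{\|\tau_sF+F\|_2^2}{\|F\|_2^2}\qquad\text{for all }s\in G.
\end{equation}

\subsection{Two inequalities}

\begin{lemma}\label{lem:Quadratic}
Let $\sigma$ be a finite positive measure on $\widehat G$, and let $Q(x)=\int|\chi(x)-1|^2\,d\sigma(\chi)$. For all $x,v\in G$,
\begin{enumerate}
\item[(i)] $Q(v)\le2Q(x)+2Q(x+v)$;
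\item[(ii)] $Q(x+v)+Q(x-v)\le2Q(x)+2Q(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat a unit mass at one character $\chi$. Part (i) follows from $|\chi(v)-1|=|\chi(x+v)-\chi(x)|$ and the triangle inequality. For (ii), write $\chi(x)=e^{ia}$ and $\chi(v)=e^{ib}$. The right side minus the left side equals $4(1-\cos a)(1-\cos b)\ge0$.
\end{proof}

\section{From nonrecurrence to approximate rigidity}\label{sec:Spectral}

\subsection{Pl\"unnecke's inequality}

Write $mV$ for the $m$-fold sumset of $V$, with $0V=\{0\}$. We use the following form of Pl\"unnecke's inequality \cite{Plunnecke}; a short proof is given by Petridis \cite{Petridis}.

\begin{lemma}\label{lem:Plunnecke}
Let $A$ and $V$ be nonempty finite subsets of an abelian group with $|A+V|\le\lambda|A|$, and let $m\in\mathbb N$. Then there is a nonempty $E\subseteq A$ such that $|E+mV|\le\lambda^m|E|$.
\end{lemma}

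\subsection{An almost antiperiodic function}

Lemma \ref{lem:Plunnecke} turns one thin boundary layer into many. This leaves room to replace an indicator function by a slowly varying one, which is the source of the exponent $2$ in Proposition \ref{prop:Spectral}.

\begin{lemma}\label{lem:Antiperiodic}
Let $G$ be a countable abelian group and $\kappa>0$. Let $A,S\subseteq G$ be nonempty finite sets such that
\[
S=-S,\qquad A\cap(A+S)=\varnothing,\qquad|A+S|\le(1+\kappa)|A|.
\]
Then there is a probability measure $\sigma$ on $\widehat G$ with $\int|\chi(s)+1|^2\,d\sigma\le600\kappa^2$ for all $s\in S$.
\end{lemma}

\begin{proof}
We may assume $\kappa\le\frac15$, since otherwise $600\kappa^2>4$ and every $\sigma$ works. Fix $s_0\in S$ and let
\[
V:=(S-s_0)\cup(S+s_0).
\]
Then $V=-V$ and $0\in V$. Each of the sets $A+S-s_0$ and $A+S+s_0$ contains $A$ and has at most $(1+\kappa)|A|$ elements, so $|A+V|\le(1+2\kappa)|A|$.

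Let $m=\lfloor1/(5\kappa)\rfloor$, so that $m\ge1$ and $m\ge1/(10\kappa)$. By Lemma \ref{lem:Plunnecke} there is a nonempty $E\subseteq A$ such that $Y:=E+mV$ satisfies
\begin{equation}\label{eqn:Y}
|Y|\le e^{2/5}|E|\le\tfrac32|E|.
\end{equation}
Note that $E\subseteq Y$. Let $d(x)$ be the least $i\ge0$ with $x\in E+iV$, or $\infty$ if there is none, and define
\[
f(x):=\max\{0,1-d(x)/m\},\qquad F:=f-\tau_{s_0}f.
\]
Thus $f=1$ on $E$ and $f=0$ off $E+(m-1)V$.

Since $V=-V$, for each $v\in V$ the function $\tau_vf-f$ is bounded by $1/m$ in absolute value and vanishes off $Y$. Hence $\|\tau_vf-f\|_2\le|Y|^{1/2}/m$. For $s\in S$ we have
\[
\tau_sF+F=\tau_{s_0}(\tau_{s-s_0}f-f)-(\tau_{s+s_0}f-f),
\]
and both $s-s_0$ and $s+s_0$ lie in $V$. By (\ref{eqn:Y}),
\begin{equation}\label{eqn:Upper}
\|\tau_sF+F\|_2^2\le4|Y|/m^2\le600\kappa^2|E|.
\end{equation}

It remains to bound $\|F\|_2$ from below. Because $E\subseteq A$ and $\pm s_0\in S$, the sets $E+s_0$ and $E-s_0$ are disjoint from $E$. By (\ref{eqn:Y}), each has at most $|E|/2$ elements in $Y$. So $F=1$ on at least half of $E$, and $F=-1$ on at least half of $E-s_0$. Therefore $\|F\|_2^2\ge|E|$. By (\ref{eqn:Plancherel}) and (\ref{eqn:Upper}), we may take $\sigma=\sigma_F$.
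\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Spectral}]
If $\eta\ge\frac1{10}$ then every $\sigma$ satisfies (\ref{eqn:Spectral}), so assume $\eta<\frac1{10}$. The set $S=\{s:\mu(D\cap T^sD)=0\}$ is symmetric. For each $s$, the probability measures satisfying (\ref{eqn:Spectral}) form a weak$^*$ compact set. It therefore suffices to satisfy (\ref{eqn:Spectral}) for all $s$ in a given nonempty finite symmetric set $S_0\subseteq S$.

Since $0<\eta<\frac1{10}$, we can fix $\delta>0$ such that
\[
\frac{1+\delta}{\frac12-\eta}-1\le1+5\eta.
\]
As $G$ is amenable, there is a nonempty finite $\Phi\subseteq G$ with $|\Phi\cup(\Phi+S_0)|\le(1+\delta)|\Phi|$. For $x\in X$ let $A_x=\{g\in\Phi:T^gx\in D\}$. Then $A_x\cap(A_x+S_0)=\varnothing$ for almost every $x$, and $\int|A_x|\,d\mu=\mu(D)|\Phi|$. So there is a set $A\subseteq\Phi$ with $|A|\ge(\frac12-\eta)|\Phi|$ and $A\cap(A+S_0)=\varnothing$. It follows that
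\[
|A+S_0|\le(1+\delta)|\Phi|-|A|\le(1+5\eta)|A|.
\]
Now apply Lemma \ref{lem:Antiperiodic} with $\kappa=5\eta$.
\end{proof}

\section{From measures to finitely many characters}\label{sec:Sampling}

For this section, fix a nontrivial finite abelian group $G$ of order $N$ and a probability measure $\sigma$ on $\widehat G$. Given $t>0$, define
\[
Q(x):=\int|\chi(x)-1|^2\,d\sigma(\chi),\qquad\phi(x):=e^{-tQ(x)},\qquad Z:=\sum_{x\in G}\phi(x).
\]
Note that $Z\ge\phi(0)=1$. We will choose characters which are close to $1$ on average with respect to the weight $\phi$. The next lemma lets us pass from this one average to every individual $v$ with $Q(v)$ small, so that no union bound is needed.

\begin{lemma}\label{lem:Overlap}
For all $v\in G$, $\sum_{x\in G}\sqrt{\phi(x)\phi(x+v)}\ge Ze^{-tQ(v)/2}$.
\end{lemma}

\begin{proof}
Substituting $x-v$ for $x$ shows that the sum is unchanged when $v$ is replaced by $-v$. Average the two expressions, then apply the arithmetic-geometric mean inequality and Lemma \ref{lem:Quadratic} (ii):
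\begin{align*}
\sum_x\sqrt{\phi(x)\phi(x+v)}&\ge\sum_x\phi(x)^{1/2}\bigl(\phi(x+v)\phi(x-v)\bigr)^{1/4}\\
&\ge\sum_x\phi(x)e^{-tQ(v)/2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:Selection}
Let $k\in\mathbb N$ and $t\ge k/2$. There are $\chi_1,\dots,\chi_k$ in the support of $\sigma$ such that for all $v\in G$,
\[
\sum_{j=1}^k|\chi_j(v)-1|^2\le8tQ(v)+\frac{8k\log N}{t}.
\]
\end{lemma}

\begin{proof}
Choose $\chi_1,\dots,\chi_k$ independently with distribution $\sigma$, and let
\[
R(x):=\sum_{j=1}^k|\chi_j(x)-1|^2,\qquad M:=\sum_{x\in G}\phi(x)e^{R(x)/4}.
\]
Since $e^u\le1+2u$ for $0\le u\le1$, we have
\[
\mathbb E\,e^{R(x)/4}\le(1+Q(x)/2)^k\le e^{kQ(x)/2}.
\]
Put $\theta=k/(2t)\in(0,1]$. By H\"older's inequality and the bound $Z\ge1$,
\[
\mathbb E\,M\le\sum_{x\in G}\phi(x)^{1-\theta}\le Z^{1-\theta}N^\theta\le ZN^\theta.
\]
Fix characters in the support of $\sigma$ for which $M\le ZN^\theta$.

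Now let $v\in G$ be arbitrary, and set $u(x)=\phi(x)^{1/2}e^{R(x)/8}$. Applying the Cauchy--Schwarz inequality, then Lemma \ref{lem:Quadratic} (i) to $R$, and finally Lemma \ref{lem:Overlap}, we get
\begin{align*}
M=\|u\|_2^2\ge\sum_xu(x)u(x+v)&\ge e^{R(v)/16}\sum_x\sqrt{\phi(x)\phi(x+v)}\\
&\ge Z\exp\Bigl(\frac{R(v)}{16}-\frac{tQ(v)}2\Bigr).
\end{align*}
Comparing the two bounds for $M$ gives $R(v)\le8tQ(v)+16\theta\log N$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Sampling}]
Apply Lemma \ref{lem:Selection} with
\[
t=\frac k2+\sqrt{\frac{k\log N}{q}}.
\]
If $Q(v)\le q$, the left side of (\ref{eqn:Sampling}) is at most
\[
\frac{8tq}k+\frac{8\log N}t\le4q+16\sqrt{\frac{q\log N}k}.\qedhere
\]
\end{proof}

\section{Finding Hamming balls in \texorpdfstring{$\F_2^n$}{F2n}}\label{sec:Inverse}

\subsection{Counting vectors of small weight}

The following lemma is a variant of the counting bound in \cite{KPS}. We include the proof since we need a weighted form.

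\begin{lemma}\label{lem:Counting}
Let $n\in\mathbb N$ and let $\sigma$ be a probability measure on the linear functionals $\ell:\F_2^{n+1}\to\F_2$. There are a subspace $W\le\F_2^{n+1}$ and a probability measure $\nu\le2\sigma$, supported on functionals vanishing on $W$, such that for every $a\in\mathbb N$ the set
\[
V_a:=\Bigl\{v\in\F_2^{n+1}/W:\nu\{\ell:\ell(v)=1\}\le\frac a{4n}\Bigr\}
\]
has at most $(2n+2)^a$ elements.
\end{lemma}

\begin{proof}
For a subspace $W$, let $p(W)=\sigma\{\ell:\ell|_W\neq0\}$. Choose $W$ to maximize $\dim W-4n\,p(W)$. Comparison with $W=\{0\}$ gives $p(W)\le\frac{n+1}{4n}\le\frac12$. Let $\nu$ be $\sigma$ conditioned on the event $\ell|_W=0$, so that $\nu\le2\sigma$. If $W'\supseteq W$ and $\dim(W'/W)=j$, then maximality gives
\begin{equation}\label{eqn:Spread}
\nu\{\ell:\ell|_{W'}\neq0\}\ge p(W')-p(W)\ge\frac j{4n}.
\end{equation}

Let $m=\dim(\F_2^{n+1}/W)$. If $m\le a$ then $|V_a|\le2^a$, so assume $m>a$. We define random subspaces $U_m\supset U_{m-1}\supset\dots\supset U_a$ with $\dim U_j=j$, starting from $U_m=\F_2^{n+1}/W$. Given $U_j$, sample $\ell$ from $\nu$ conditioned on $\ell|_{U_j}\neq0$, and let $U_{j-1}=U_j\cap\ker\ell$. By (\ref{eqn:Spread}), an element of $V_a\cap U_j$ is lost at this step with probability at most $a/j$. So each $v\in V_a$ belongs to $U_a$ with probability at least
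\[
\prod_{j=a+1}^m\Bigl(1-\frac aj\Bigr)=\binom ma^{-1}.
\]
Since $|U_a|=2^a$, we conclude that $|V_a|\le2^a\binom ma\le(2n+2)^a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Inverse}}

\begin{proof}
Let $S=\F_2^n\setminus(A+A)$. The characters of $\F_2^n$ are the functions $(-1)^\lambda$ with $\lambda$ a linear functional. So Proposition \ref{prop:Spectral} provides a random functional $\lambda$ such that, for every $s\in S$, the probability that $\lambda(s)=0$ is at most $3750K^2/n$.

Let $\sigma$ be the distribution of the functional $\ell(x,i):=\lambda(x)+i$ on $\F_2^n\times\F_2$. Take $W$ and $\nu$ from Lemma \ref{lem:Counting}, and let $a=\lceil30000K^2\rceil$. Since $\nu\le2\sigma$, the class of $(s,1)$ modulo $W$ lies in $V_a$ for every $s\in S$.

Choose $\ell_1,\dots,\ell_k$ independently with distribution $\nu$, and let
\[
r:=\Bigl\lceil3a\,\frac{\log(2n)}{\log(2n/k)}\Bigr\rceil,
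\]
so that $r\ge3a$. For a fixed $v\in V_a$, the probability that $\ell_j(v)=1$ for at least $r$ values of $j$ is at most
\[
\binom kr\Bigl(\frac a{4n}\Bigr)^r\le\Bigl(\frac{eka}{4nr}\Bigr)^r\le\Bigl(\frac k{2n}\Bigr)^r\le(2n)^{-3a}.
\]
As $|V_a|\le(2n+2)^a\le(2n)^{2a}$, we can fix the $\ell_j$ in the support of $\nu$ so that this happens for no $v\in V_a$. Write $\ell_j(x,i)=\lambda_j(x)+i$ and put $L=(\lambda_1,\dots,\lambda_k)$. For each $s\in S$, fewer than $r$ of the values $\lambda_j(s)$ are zero. Thus $w(Ls)\ge k-r$.

The average over $b\in\F_2^k$ of the density of $L^{-1}(H_{k,r}+b)$ is the density of $H_{k,r}$. By Observation \ref{obs:Hamming}, some $b$ gives a set $A'$ of the required density. If $x,x'\in A'$ then $w(L(x+x'))<k-r$, so $x+x'\notin S$. Hence $A'+A'\subseteq A+A$.
\end{proof}

\section{Examples in cyclic groups}\label{sec:Cyclic}

We prove Theorem \ref{thm:Cyclic} after two lemmas.

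\subsection{Sumsets meeting every Bohr neighborhood}

Call a subset $U$ of a finite abelian group $G$ \emph{separating} if for every nonzero homomorphism $\zeta:G\to\mathbb T$ there is a $u\in U$ with $\|\zeta(u)\|\ge\frac1{10}$.

\begin{lemma}\label{lem:BohrDense}
For all $d\in\mathbb N$ and $\rho>0$ there is an $R=R(d,\rho)$ with the following property. If $U$ is a separating subset of a finite abelian group, then every translate of a Bohr set of rank $d$ and radius $\rho$ contains a sum of at most $R$ elements of $U$, with repetitions and the empty sum allowed.
\end{lemma}

\begin{proof}
We may assume $\rho\le\frac12$. Choose $J\in\mathbb N$ and then $M\in\mathbb N$ so that
\[
c:=(2J+1)^{-d}-\cos^{2J}(\pi\rho)>0,\qquad\cos^M(\pi/10)<c,
\]
and let $R=M(2J+1)^d$. Given a translate $B=y+\Bohr(\xi_1,\dots,\xi_d;\rho)$, define
\[
h(x):=\prod_{j=1}^d\cos^{2J}\bigl(\pi\xi_j(x-y)\bigr)-\cos^{2J}(\pi\rho).
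\]
If $h(x)>0$ then $x\in B$.

The function $\cos^{2J}(\pi t)$ on $\mathbb T$ has $2J+1$ nonzero Fourier coefficients. They are positive, they sum to $1$, and the constant term is the largest. Expanding the product therefore gives
\[
h(x)=c_0+\sum_{\zeta\in\Gamma}c_\zeta\,e(\zeta(x)),\qquad c_0\ge c,\qquad\sum_{\zeta\in\Gamma}|c_\zeta|\le1,
\]
where $\Gamma$ is a set of at most $(2J+1)^d$ nonzero homomorphisms.

For each $\zeta\in\Gamma$ choose $u_\zeta\in U$ with $\|\zeta(u_\zeta)\|\ge\frac1{10}$. Let $x=\sum_{\zeta\in\Gamma}b_\zeta u_\zeta$, where the $b_\zeta$ are independent binomial random variables with parameters $M$ and $\frac12$. For $\zeta\in\Gamma$, independence gives
\[
|\mathbb E\,e(\zeta(x))|\le|\cos(\pi\zeta(u_\zeta))|^M\le\cos^M(\pi/10)<c.
\]
Thus $\mathbb E\,h(x)>0$, and some value of $x$ lies in $B$.
\end{proof}

\subsection{Niveau sets with lacunary frequencies}

Fix $N\ge3$ and let $k=\lfloor\log_3N\rfloor$. For $v\in\mathbb Z/N\mathbb Z$ define
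\[
|v|_*:=\sum_{j=0}^{k-1}\|3^jv/N\|.
\]
This function is subadditive, and it plays the role of the Hamming weight. We will use the estimate $\sum_{j=0}^{k-1}3^j/N\le\frac12$.

\begin{lemma}\label{lem:Separating}
The set $\{v\in\mathbb Z/N\mathbb Z:|v|_*\le1\}$ is separating.
\end{lemma}

\begin{proof}
For $0\le i\le k+1$ let $v_i=\lfloor N/3^i\rfloor$, so that $v_0=N$, $v_{k+1}=0$, and $v_{i-1}\le3v_i+2$. We have $|1|_*\le\frac12$ and
\[
|v_i|_*\le\sum_{j=0}^{k-1}\bigl(\|3^{j-i}\|+3^j/N\bigr)\le\tfrac12+\tfrac12.
\]
Suppose a homomorphism $\zeta$ has $\|\zeta(v)\|<\frac1{10}$ whenever $|v|_*\le1$. Represent $\zeta(1)$ by a real number $\theta$ with $|\theta|<\frac1{10}$. We claim that $|\theta|v_i<\frac1{10}$ for all $i$. This is clear for $i=k+1$. If it holds for some $i\ge1$, then $|\theta|v_{i-1}<\frac3{10}+\frac2{10}=\frac12$, and so $|\theta|v_{i-1}=\|\zeta(v_{i-1})\|<\frac1{10}$. This proves the claim.

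Taking $i=0$, the integer $\theta N$ has absolute value less than $\frac1{10}$. Hence $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cyclic}]
Let $R=R(d,\rho)$ be given by Lemma \ref{lem:BohrDense}. For $t_0,\dots,t_{k-1}\in\mathbb T$, define
\[
f(x):=\sum_{j=0}^{k-1}\cos\bigl(2\pi(3^jx/N+t_j)\bigr),\qquad A:=\{x:f(x)>\pi(R+1)\}.
\]
If the $t_j$ are independent and uniform, then for each fixed $x$ the value $f(x)$ is a sum of $k$ independent, identically distributed, bounded random variables with mean $0$ and variance $\frac12$. By the Berry--Esseen theorem, $x\in A$ with probability at least $\frac12-O((R+1)/\sqrt k)$. We may therefore fix the $t_j$ so that $A$ has density at least $\frac12-K/\sqrt{\log N}$, with $K$ depending only on $R$.

Let $s_0=\lfloor N/2\rfloor$. Each $3^j$ is odd, so $\sum_{j=0}^{k-1}\|3^js_0/N-\frac12\|\le\frac14$. Whenever $|v|_*\le R$, it follows that
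\[
|f(x+s_0+v)+f(x)|\le2\pi(R+\tfrac14)\qquad\text{for all }x,
\]
and consequently $s_0+v\notin A-A$.

Let $B$ be any translate of a Bohr set of rank $d$ and radius $\rho$. By Lemmas \ref{lem:BohrDense} and \ref{lem:Separating}, the set $B-s_0$ contains some $v$ with $|v|_*\le R$. Then $s_0+v\in B\setminus(A-A)$.
\end{proof}

\section{Sets of integers}\label{sec:Integers}

\begin{proof}[Proof of Corollary \ref{cor:Integers}]
For every length there is an interval of that length in which $A$ has relative density at least $d^*(A)$. After translating $A$, we may assume that $A_0:=A\cap[1,N^2]$ has at least $(\frac12-\eta)N^2$ elements. The image of $A_0$ in $G=\mathbb Z/(N^2+N)\mathbb Z$ is nonempty and has density at least $\frac12-\eta-\frac1N$. By Theorem \ref{thm:Main}, its difference set contains a Bohr set of radius $\frac13$ and rank
\[
d=\bigl\lceil10^8(\eta+1/N)^2\log(N^2+N)\bigr\rceil=O(1+\eta^2\log N).
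\]
Let $B=\Bohr(\xi_1,\dots,\xi_d;\frac13)$ be the preimage of this Bohr set in $\mathbb Z$. If $x\in B\cap[-N,N]$, then $x\equiv a-a'$ modulo $N^2+N$ for some $a,a'\in A_0$. Since $|x-(a-a')|<N^2+N$, we have $x=a-a'\in A-A$.

For the last assertion, partition $\mathbb T$ into three half-open arcs of length $\frac13$, and color $x\in\mathbb Z$ by the list of arcs containing $\xi_1(x),\dots,\xi_d(x)$. The difference of two integers of the same color lies in $B$.
\end{proof}

\end{document}
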